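\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xcolor,mdframed}
\usepackage[colorlinks=true,allcolors=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newmdenv[hidealllines=true,backgroundcolor=gray!15,skipabove=6pt,skipbelow=6pt]{graybox}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\opt}{opt}
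\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\poly}{poly}

\title{Deterministic Euclidean $k$-Median and $k$-Means\\ in Close-to-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$, the \emph{Euclidean $k$-median} and \emph{$k$-means} problems ask for $k$ centers minimizing the sum of the distances, or of the squared distances, from the points to their nearest centers.

\textbf{Randomized} algorithms achieve a constant approximation in $\tO(nd+k^{1+\eps})$ time.\footnote{$\tO(\cdot)$ suppresses factors polylogarithmic in $n$, $d$ and the range $\Delta$ of the input numbers; see Section~\ref{sec:prelim}.} \textbf{Deterministic} algorithms are far behind. Costa and Farokhnejad gave one for $k$-median with ratio $O(\log(n/k))$ and running time $\tO(ndk)$. They also proved that in general metrics no deterministic algorithm reaches a constant ratio with $\tO(nk)$ distance queries when $k=n^{o(1)}$.

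\textbf{Does this gap persist in Euclidean space?} We show that it nearly disappears. For every fixed $\eps>0$, we give a deterministic $O(1)$-approximation for both problems that runs in time $\tO(nd\min(k,d)^{\eps}+k^{1+\eps}d)$. We also construct, deterministically and for any fixed accuracy, a coreset of size $\tO(\poly(k))$ in time $\tO(nd\min(k,d)^{\eps}+\poly(k)\,d)$. Hence \emph{every ratio attainable in deterministic polynomial time is attainable, up to an arbitrarily small loss, in deterministic close-to-linear time}, provided that $k$ is at most a small power of $n$.
\end{abstract}

\section{Introduction}

The $k$-median and $k$-means problems are the standard ways of summarizing a dataset by $k$ representatives. We receive $n$ weighted points and look for a set $S$ of at most $k$ \emph{centers} minimizing $\cost(S):=\sum_x w(x)\dist(x,S)^z$, where $z=1$ for $k$-median and $z=2$ for $k$-means. In most applications the points are vectors in $\R^d$, and $n$, $d$ and $k$ can all be large. One would then like a running time close to the input size $nd$.

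\head{The State of the Art with Randomization.}
In a general metric space, $\tilde\Theta(nk)$ distance queries are necessary and sufficient for a randomized constant approximation \cite{MP02}. In Euclidean space the factor $k$ can be avoided. Dupr\'e la Tour and Saulpic \cite{DS24} obtained a constant ratio in $\tO(nd+n^{1+\eps+o(1)})$ time. Draganov, Saulpic and Schwiegelshohn \cite{DSS24} built coresets in $\tO(nd)$ time. Using those coresets, Jiang, Jin, Lou and Lu \cite{JJLL25} obtained an $O(1/\eps)$-approximation for $k$-means in $\tO(nd+k^{1+\eps})$ time. These algorithms rely on random projections, random hashing and random sampling.

\head{Deterministic Algorithms.}
The fastest deterministic algorithms that we know of for high dimension are those for general metrics, with each distance costing $O(d)$ time. A constant ratio takes $\tO(n^2d)$ time \cite{MP00}, or $\tO(ndk(n/k)^{\eps})$ time \cite{GMMO00}. Costa and Farokhnejad \cite{CF25} reached $\tO(ndk)$ time, with ratio $O(\log(n/k))$ for $k$-median and $O(\log^2(n/k))$ for $k$-means. They also showed that a deterministic $k$-median algorithm making $\tO(nk)$ queries to a general metric has ratio $\Omega(\log n/(\log k+\log\log n))$. Randomness is therefore provably useful for fast metric clustering. Their lower bound says nothing about algorithms that can read coordinates.

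\begin{graybox}
\begin{question}\label{q:main}
Can a deterministic algorithm cluster points in $\R^d$ to within a constant factor in time close to $nd$?
\end{question}
\end{graybox}

\subsection{Our Results}

Our main theorem answers Question~\ref{q:main} positively, for every $k$ and $d$.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1/2]$. Euclidean $k$-median and $k$-means have deterministic constant-factor approximation algorithms with running time
\[
\tO\big(nd\cdot\min(k,d)^{\eps}+k^{1+\eps}d\big).
\]
The ratio is $(1/\eps)^{O(1/\eps)}$. The algorithms output both the centers and an assignment of the points that attains this ratio.
\end{theorem}

The running time is always $\tO(ndk^{\eps})$. Compared with \cite{CF25}, the ratio thus drops from logarithmic to constant while the factor $k$ drops to $k^\eps$. For $k\le n^{1-\eps}$ the time is $\tO(nd^{1+\eps})$, which is $\tO(n)$ in polylogarithmic dimension. Table~\ref{tab:results} gives a comparison.

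\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Reference & Deterministic & Ratio & Running time\\
\midrule
\cite{JJLL25} & no & $O_\eps(1)$ & $\tO(nd+k^{1+\eps})$\\
\cite{MP00} & yes & $O(1)$ & $\tO(n^2d)$\\
\cite{GMMO00} & yes & $O_\eps(1)$ & $\tO(ndk(n/k)^\eps)$\\
\cite{CF25} & yes & $O(\log^z(n/k))$ & $\tO(ndk)$\\
Theorem~\ref{thm:main} & yes & $O_\eps(1)$ & $\tO(nd\min(k,d)^\eps+k^{1+\eps}d)$\\
\bottomrule
\end{tabular}
\caption{Algorithms for Euclidean $k$-median ($z=1$) and $k$-means ($z=2$).}\label{tab:results}
\end{table}

\head{Our Results for Coresets.}
An \emph{$\eps$-coreset} is a positively weighted point set in $\R^d$ on which every set of at most $k$ centers has the same cost as on the input, up to a factor $1\pm\eps$. Cohen-Addad, Saulpic and Schwiegelshohn \cite{CSS23} studied whether coresets can be built efficiently without randomness. They obtained size $\tO(k^2)$ for fixed $\eps$, in time exponential in $k$. They also obtained a relaxed summary of size $\poly(k)$ in time $k^{\log\log k+O(1)}\poly(nd)$. For fixed $\eps$ we reach polynomial size in close-to-linear time.

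\begin{theorem}\label{thm:coreset}
Fix $\eps,\delta\in(0,1/2]$. For some constant $C=C(\eps,\delta)$, an $\eps$-coreset with $\tO(k^C)$ points for Euclidean $k$-median or $k$-means can be computed deterministically in time $\tO(nd\cdot\min(k,d)^\delta+k^Cd)$.
\end{theorem}

\begin{corollary}\label{cor:ratio}
Suppose that weighted Euclidean $k$-median or $k$-means has a deterministic polynomial-time $\alpha$-approximation for a constant $\alpha$. Then for all fixed $\eps,\delta>0$, the centers of an $(\alpha+\eps)$-approximation can be computed deterministically in time $\tO(nd\cdot\min(k,d)^\delta+\poly(k)\,d)$.
\end{corollary}

\head{What Remains Open.}
Our bounds do not fully match the randomized ones. We pay an extra factor $\min(k,d)^\eps$ in time, and our constant in Theorem~\ref{thm:main} is exponential in $1/\eps$. Our coresets are not subsets of the input, and the exponent of their size depends on the accuracy. Removing the term $k^{1+\eps}$ would be a breakthrough even with randomness, since the case $k=n-1$ is the approximate closest pair problem.

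\subsection{Related Work}

Deterministic coresets of size exponential in $d$ follow from the grids of Har-Peled and Mazumdar \cite{HM04}. Barger and Feldman \cite{BF16} gave a deterministic $k$-means coreset of size $k^{O(1/\eps^2)}$, which relies on solving clustering subproblems near-optimally. On graphs, Forster, Nazari, Rao and Skarlatos \cite{FNRS26} recently gave a deterministic constant approximation in $\tO(m^{1+\eps})$ time. Sparse Euclidean spanners would connect the two settings, but the known fast constructions in high dimension are randomized \cite{HIS13}. Deterministic near neighbor structures are known with polynomial preprocessing time \cite{Ind00,KPP26}. The offline problem has a deterministic subquadratic algorithm \cite{ACW20}. We need partitions that can be \emph{built} in near-linear time.

We borrow several ideas. Our hash functions are the rounded projections of \cite{DIIM04}, and we probe nearby hash values as in \cite{Pan06}. Dense balls are removed during hashing in \cite{AR15}. Our partitions are an averaged form of the sparse partitions of \cite{JLNRS05} and the consistent hashing of \cite{CFJKVY22}. Section~\ref{sec:low} adapts the successive sampling analysis of \cite{MP02} and the greedy algorithm of \cite{MP00,DS24}. The coreset combines weak regularity \cite{FK99}, the entropy argument of correlation rounding \cite{BRS11,RT12} and the rings of \cite{HM04,Che09}. Its last step is close to the extra-coordinate summaries of \cite{SW18,CSS23}. The new ingredients are the cyclic derandomization of Section~\ref{sec:idea1} and the blockwise reduction of Section~\ref{sec:idea2}.

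\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the ideas. Sections~\ref{sec:partitions}--\ref{sec:low} develop tools whose running time is polynomial in the dimension. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:coreset} proves Theorem~\ref{thm:coreset} and Corollary~\ref{cor:ratio}.

\section{Preliminaries}\label{sec:prelim}

The input consists of a set $V$ of size $n$, weights $w:V\to[1,\Delta]$, locations $X:V\to\{-\Delta,\dots,\Delta\}^d$, and an integer $k\le n$. We count arithmetic operations on real numbers, including square roots, $\exp$, $\log$, and the rounding of numbers of magnitude $\poly(nd\Delta)$. The notation $\tO(\cdot)$ hides powers of $\log(nd\Delta)$ for the original input. Subroutines may be called with a polynomially larger $\Delta$.

Throughout, $\rho\in(0,1/2]$ is a small constant, to be chosen at the end. Hidden constants and powers of logarithms may depend on $\rho$ and on the other fixed parameters, except that $O(\rho)$ in an exponent hides an absolute constant. We write $\avg$ for a uniform average.

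\head{Configurations.}
A \emph{configuration} is a map $X:V\to\R^d$. It is \emph{$K$-valued} if it takes at most $K$ values. Put
\[
\|X\|_z:=\Big(\sum_{x\in V}w(x)\|X(x)\|^z\Big)^{1/z},\qquad
\opt_k(X):=\min_{Y\ k\text{-valued}}\|X-Y\|_z .
\]
Thus a clustering is a $k$-valued $Y$, and its cost is $\|X-Y\|_z^z$. We have $\opt_k(Y)\le\opt_k(X)+\|X-Y\|_z$ for all $X,Y$. Requiring the centers to be input points increases $\opt_k$ by a factor of at most $2$. An integral $X$ is either $k$-valued, and then sorting solves the problem, or it has $\opt_k(X)\ge1/2$.

For a partition $\cP$ of $V$, let $E_\cP X$ replace each point by the weighted mean of its part. The operator $E_\cP$ is an orthogonal projection for $\|\cdot\|_2$. For a set $J$ of coordinates, $X_J$ is the restriction of $X$ to $J$.

\head{Sign Vectors.}
A list $\cW$ of vectors in $\{\pm1\}^d$ is \emph{balanced} if the coordinates of a uniformly random member are $4$-wise independent and unbiased. Such a list of size $O(d^2)$ is easy to construct \cite{ABI86}. For every $u\in\R^d$,
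\begin{equation}\label{eq:signs}
\avg_{v\in\cW}\ip vu^2=\|u\|^2,\qquad
\avg_{v\in\cW}\ip vu^4\le3\|u\|^4,\qquad
\Pr_{v\in\cW}\Big[|\ip vu|\ge\tfrac12\|u\|\Big]\ge\tfrac3{16}.
\end{equation}
The last bound follows from the first two by the Paley--Zygmund inequality.

\head{Two Known Tools.}
The first is the derandomized Johnson--Lindenstrauss lemma. It needs the vectors to be listed, so it takes quadratic time on the pairs of a point set.

\begin{theorem}[\cite{EIO02}]\label{thm:eio}
Fix $\gamma>0$. Given $N$ vectors in $\R^d$, a linear map to $O(\gamma^{-2}\log(2N))$ dimensions that preserves their norms up to $1\pm\gamma$ can be computed deterministically in $\tO(Nd)$ time.
\end{theorem}

The second is Frequent Directions. We use it only to improve a factor $d^\eps$ to $\min(k,d)^\eps$.

\begin{theorem}[\cite{GLPW16}]\label{thm:fd}
Given a configuration $X$ and an integer $\ell$, one can deterministically find a subspace of dimension $O(\ell)$, and the projection $Y$ of $X$ onto it in an orthonormal basis, in time $O((n+\ell)d\ell)$, such that
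\begin{enumerate}
\item[(a)] $\sum_xw(x)\ip{X(x)-Y(x)}u^2\le\|X\|_2^2/\ell$ for every unit vector $u$;
\item[(b)] $\|X-Y\|_2\le\sqrt2\,\opt_k(X)$ for $z=2$ and every $k\le\ell/2$.
\end{enumerate}
\end{theorem}

To match this with \cite{GLPW16}, let $A$ have rows $\sqrt{w(x)}X(x)$, and take the row space of their sketch $B$. Item (a) follows from their bound $\|A^{\top}A-B^{\top}B\|\le\|A\|_F^2/\ell$. Item (b) follows from their projection bound, since a $k$-valued configuration has rank at most $k$. As in their paper, an SVD of an $\ell\times d$ matrix is charged $O(\ell^2d)$ operations.

\section{Technical Overview}\label{sec:overview}

\subsection{Clustering by Hashing}

Fix a distance scale. Project the points onto $O(\log n)$ random directions and round each projection. The resulting hash function has two useful properties. First, points with the same hash value are close. Second, a cluster that is tight at this scale is cut into only about $n^\rho$ pieces. So if most of the weight lies in $k$ tight clusters, then about $kn^\rho$ buckets contain most of the weight. Repeating this over the scales reduces the input to about $kn^\rho$ weighted points at a constant loss. We can then afford a slower algorithm.

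\subsection{The Barrier to Derandomization}

The method of conditional expectations can enforce the first property, because we can inspect the buckets. The second property concerns the optimal clusters, which we do not know. We cannot even list the close pairs that it is meant to protect.

\begin{graybox}
\begin{question}
How can a deterministic hash function avoid cutting clusters that the algorithm never sees?
\end{question}
\end{graybox}

\subsection{Idea I: Running All Cyclic Shifts}\label{sec:idea1}

Take a fixed list $h_0,\dots,h_{D-1}$ of $D=O(d^2)$ rounded projections, on most of which any two close points agree. We choose a sequence of indices $s_1,\dots,s_m$, and we use \emph{all} of its cyclic shifts:
\[
H_j:=(h_{j+s_1},\dots,h_{j+s_m}),\qquad j\in\Z_D .
\]
In each position, every $h_i$ is used by exactly one $H_j$. Hence for \emph{every} pair of points in $\R^d$, the average distance between their hash values is exactly what a random choice would give. This holds whatever the sequence is, so the second property comes for free. We may then choose each $s_t$ greedily to obtain the first property. The cost is a factor $\poly(d)$ in the running time.

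\subsection{Idea II: Reducing the Dimension Block by Block}\label{sec:idea2}

The $k$-means objective is additive over coordinates. We therefore cut the coordinates into small blocks and apply Idea~I to each block, where a polynomial dependence on the dimension is affordable. Each block is then left with few distinct values. We embed these values into logarithmic dimension, using a subquadratic deterministic embedding that also comes from Idea~I. A constant number of such rounds makes the whole dimension small. The $k$-median objective is not additive over coordinates, but it reduces to $k$-means by repeated reweighting.

\subsection{From a Constant Ratio to Coresets}

For a coreset we want a partition in which no further split into $k$ pieces moves the means by much. We use the cyclic shifts again and now choose each $s_t$ to add as much entropy as possible. If some $H_j$ helps to predict the other projections, we refine the partition by it. Otherwise the $H_j$ gain entropy at almost the maximum rate. A hidden $k$-clustering carries only $\ln k$ nats, so this certifies that no such clustering helps.

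\section{Deterministic Sparse Partitions}\label{sec:partitions}

The following theorem implements Idea~I.

\begin{theorem}\label{thm:part}
There is a constant $\kappa\ge10$, polynomial in $1/\rho$, with the following property. Given $n$ points in $\R^d$ and a radius $R>0$, we can compute in $\tO(nd^4)$ time partitions $\cG_1,\dots,\cG_D$ of the points, where $D=O(d^2)$, into \emph{groups} of diameter at most $\kappa R$. Afterwards, for any $c\in\R^d$, we can compute in $\tO(n^\rho d^4)$ time lists $L_j(c)\subseteq\cG_j$ such that:
\begin{enumerate}
\item[(a)] each list has $\tO((nd)^\rho)$ groups;
\item[(b)] each listed group is contained in $\Ball(c,\kappa R)$;
\item[(c)] each input point in $\Ball(c,R)$ belongs to a group of $L_j(c)$ for at least $3D/4$ indices $j$.
\end{enumerate}
\end{theorem}

We fix one member of each group and call it the \emph{leader}.

\subsection{Tests and Runs}

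A \emph{test} is a function $\R^d\to\Z$. A list of tests is \emph{$r$-separating} if any two points at distance at least $2r$ get different values under at least a $3/16$ fraction of the tests.

Let $\eta\le1/16$ be the reciprocal of an integer. For a scale $r$, a sign vector $v$ and an \emph{offset} $a\in\{0,\eta,\dots,1-\eta\}$, define
\[
h_{v,a}(x):=\big\lfloor\ip vx/r+a\big\rfloor .
\]
By \eqref{eq:signs}, for each fixed $a$ these tests are $r$-separating as $v$ ranges over a balanced list. Hermite's identity $\avg_a\lfloor t+a\rfloor=\eta\lfloor t/\eta\rfloor$ gives
\begin{equation}\label{eq:offset}
\avg_a|h_{v,a}(x)-h_{v,a}(y)|\le|\ip v{x-y}|/r+\eta .
\end{equation}

Let $\cB_m:=\{u\in\Z^m:\|u\|_1\le8\eta m\}$ and $\beta:=8\eta$. We have $\sum_{u\in\Z^m}\beta^{\|u\|_1}=(\frac{1+\beta}{1-\beta})^m\le e^{3\beta m}$, and each $u\in\cB_m$ contributes at least $\beta^{\beta m}$ to this sum. So we can fix $1/\eta=O(\rho^{-1}\log(1/\rho))$ such that, for all $m$,
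\begin{equation}\label{eq:probe}
|\cB_m|\le e^{\rho m/200}.
\end{equation}

A \emph{run} maintains a set of \emph{active} points, partitioned into \emph{classes}. At first all points are active and form one class. A step of the run receives an $r$-separating list of tests and has two parts.

\begin{graybox}
\textbf{Retire.} For each class $A$ and each test, find a most frequent value of the test on $A$. The points of $A$ that miss this value for less than a $3/32$ fraction of the tests become inactive. They form a new group, if there are any.

\textbf{Split.} One test from the list is chosen. What remains of each class is split by the value of this test.
\end{graybox}

The \emph{potential} of the run is $\sum_A|A|^2$, summed over its classes. After $m$ steps, the \emph{key} $H(x)\in\Z^m$ of a point $x\in\R^d$ is the sequence of its values under the chosen tests.

\begin{claim}\label{cl:run}
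Every group has diameter less than $2r$. Averaged over the choice of the test, a step multiplies the potential by at most $61/64$. After $m$ steps, the inactive points with any given key lie in at most $m$ groups.
\end{claim}

\begin{proof}
Two points of one group disagree on less than a $3/16$ fraction of the tests, so their distance is less than $2r$.

The potential is the sum, over the active points, of the size of their class. A point of $A$ that stays active misses the most frequent value for at least a $3/32$ fraction of the tests. Each such test puts it in a class of size at most $|A|/2$. So the average size of its new class is at most $(1-3/64)|A|$.

Finally, a class in step $t$ is determined by the first $t-1$ entries of the key of any member, and it produces at most one group.
\end{proof}

\subsection{The Algorithm}

Put $r:=R/\eta$ and take a balanced list $\cW$. Index the tests $h_{v,a}$, over all $v\in\cW$ and all offsets, as $(h_i)_{i\in\Z_D}$. We perform $D$ runs with this list, indexed by $j\in\Z_D$, for $m:=\lceil100\ln(2Dn^2)\rceil$ steps.

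\begin{graybox}
In step $t$, first retire points in every run. Then choose $s_t\in\Z_D$ and split each run $j$ by the test $h_{j+s_t}$. The index $s_t$ is chosen to minimize the sum of the new potentials.
\end{graybox}

Let $\cG_j$ be the set of groups of run $j$, and let $H_j$ be its key function. The list $L_j(c)$ consists of the groups that contain a point with key in $H_j(c)+\cB_m$ and whose leader is within distance $R+2r$ of $c$.

\subsection{Analysis}

\head{Correctness.}
For a uniformly random $s_t$, each run is split by a uniformly random test. By Claim~\ref{cl:run}, the best $s_t$ multiplies the total potential by at most $61/64$. The total starts at $Dn^2$, so it ends below $1$. Hence every point retires in every run, and each $\cG_j$ is a partition.

With $\kappa:=5/\eta$, the diameter bound and (b) follow from Claim~\ref{cl:run}. Each list has at most $m|\cB_m|$ groups, so (a) follows from \eqref{eq:probe}.

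For (c), let $\|x-c\|\le R=\eta r$. For each $t$, the index $j+s_t$ ranges over $\Z_D$ as $j$ does. By \eqref{eq:offset} and \eqref{eq:signs},
\[
\avg_j\|H_j(x)-H_j(c)\|_1=m\cdot\avg_i|h_i(x)-h_i(c)|\le m\big(\|x-c\|/r+\eta\big)\le2\eta m .
\]
By Markov's inequality, $H_j(x)\in H_j(c)+\cB_m$ for at least $3D/4$ indices $j$. The leader of the group of $x$ is within $R+2r$ of $c$, so for these indices the group is listed.

\head{Running Time.}
Evaluating all tests on all points takes $O(ndD)$ time. A step examines $D^2$ pairs of a run and a test, and each pair takes $\tO(n)$ time by sorting. The total is $\tO(nd^4)$. A query makes $D|\cB_m|$ lookups in sorted tables and computes at most $m$ distances for each lookup. This completes the proof of Theorem~\ref{thm:part}.

\section{Dimension Reduction in Subquadratic Time}\label{sec:jl}

Next we prove a version of Theorem~\ref{thm:eio} for point sets. It has constant distortion and avoids listing all pairs.

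\begin{theorem}\label{thm:jl}
Given $N$ distinct points in $\{-\Delta,\dots,\Delta\}^d$, we can compute in $\tO(N^{1+\rho}d^6)$ time a matrix $\Pi\in\{\pm1\}^{M\times d}$ with $M=O(\log(2Nd\Delta))$ such that, for all input points $x\ne y$,
\[
\frac1{\poly(\kappa)}\le\frac{\|\Pi(x-y)\|}{\sqrt M\,\|x-y\|}\le\poly(\kappa).
\]
\end{theorem}

\subsection{Choosing a Row}

Assume $N\ge2$. Apply Theorem~\ref{thm:part} for every power of two $R\in[1,4\sqrt d\Delta]$. Join each point $x$ to the leaders of its own groups and of the groups in its lists. This gives a graph with $\tO(N^{1+\rho}d^3)$ edges. If $R/2<\|x-y\|\le R$, then by (b) and (c) the points $x,y$ are joined through a leader, by a path of length at most $2\kappa R\le4\kappa\|x-y\|$.

Let $\mathcal E$ be the set of unit vectors along the edges, so $|\mathcal E|\le N^2$. We build $\Pi$ one row at a time and track
\[
\Psi:=\sum_{e\in\mathcal E}\exp(\|\Pi e\|^2/4).
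\]

\begin{claim}\label{cl:row}
In $\tO(N^{1+\rho}d^6)$ time we can find a balanced list $\cW'$ of size $O(d^2)$ such that appending a row $v$ multiplies $\Psi$ by at most $\sqrt2$ on average over $v\in\cW'$.
\end{claim}

\begin{proof}
Fix a balanced list $\cW$. We take $\cW':=\{\sigma\circ v:v\in\cW\}$, where $\circ$ is the entrywise product and $\sigma$ is a sign vector. This list is balanced for every $\sigma$. For a standard Gaussian $g$ and $t\in[0,1]$, let
\[
\phi(a,t):=\mathbb E\exp\big(ag/\sqrt2+tg^2/4\big)=(1-t/2)^{-1/2}\exp\big(a^2/(4-2t)\big).
\]
Since $\cosh y\le e^{y^2/2}$, we have $\frac12\phi(a+b,t)+\frac12\phi(a-b,t)\le\phi(a,t+b^2)$ whenever $t+b^2\le1$. So we can fix $\sigma_1,\sigma_2,\dots$ in turn without increasing
\[
\avg_{v\in\cW}\ \sum_{e\in\mathcal E}\exp(\|\Pi e\|^2/4)\cdot\phi\Big(\sum_{l\le i}\sigma_lv_le_l,\ \sum_{l>i}e_l^2\Big).
\]
For $i=0$ this equals $\sqrt2\,\Psi$. For $i=d$ it is the average new value of $\Psi$. The time is $O(|\mathcal E||\cW|d)$.
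\end{proof}

Suppose that $\Phi\ge0$ is a second potential, which a row $v\in\cW'$ multiplies by at most $61/64$ on average. Call $v$ \emph{good} if it multiplies $\Phi$ by at most $31/32$ and $\Psi$ by at most $100$. A good row exists by Markov's inequality, because $61/62+\sqrt2/100<1$. We find one by trying all of $\cW'$.

\subsection{The Algorithm}

Put $C_0:=10^4\kappa$. We perform one run for each pair $(r,a)$, where $a$ is an offset and $r$ is a power of two in $[1/(2C_0),2\sqrt d\Delta]$. Let $\Phi_0=\tO(N^2)$ be their total initial potential, and let $m:=\lceil100\ln(2\Phi_0)\rceil$. The algorithm has two phases of $m$ rows each, so $M=2m$. Claim~\ref{cl:row} is applied before each row is chosen.

\head{Phase I:}
In each step, run $(r,a)$ receives the tests $h_{v,a}$ at scale $r$, for $v\in\cW'$. After retiring points, we append a row $v$ that is good for the total potential of the runs, and we split every run by its test for this $v$. By Claim~\ref{cl:run} and the choice of $m$, all points retire in all runs. Let $\Pi_1$ be the matrix of these $m$ rows.

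\head{Phase II:}
For each run, with key function $H$, and for each point $x$, consider all groups that contain a point with key in $H(x)+\cB_m$. Pair the leader of each such group with the leader of the group of $x$, if the two differ. Let $\mathcal F$ be the set of unit vectors along these pairs. Then $|\mathcal F|\le N^2$, and we list $\mathcal F$ by examining $\tO(N^{1+\rho})$ pairs, by Claim~\ref{cl:run} and \eqref{eq:probe}.

For $f\in\mathcal F$, let $t_f$ count the rows $v$ of this phase with $|\ip vf|\ge1/2$. We append $m$ rows that are good for $\Phi:=\sum_f2^{-t_f}$. By \eqref{eq:signs}, a row multiplies this potential by at most $29/32\le61/64$ on average, as required.

\subsection{Analysis}

The running time is dominated by Claim~\ref{cl:row}. We bound the distortion using $m\ge200\ln N$.

\head{Expansion.}
At the end $\Psi\le N^2100^{2m}$, so $\|\Pi e\|\le7\sqrt m$ for all $e\in\mathcal E$. Following paths in the graph, we get for all input points
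\begin{equation}\label{eq:expand}
\|\Pi(x-y)\|\le28\kappa\sqrt m\,\|x-y\| .
\end{equation}

\head{Contraction.}
At the end $2^{-t_f}\le N^2(31/32)^m$. Hence $t_f\ge m/50$ and $\|\Pi f\|\ge\sqrt m/15$ for all $f\in\mathcal F$.

Let $x\ne y$ and $t:=\|x-y\|$. Choose the scale $r$ with $t/(2C_0)<r\le t/C_0$. If $\|\Pi_1(x-y)\|>\eta r\sqrt m$, we are done. Otherwise $\|\Pi_1(x-y)\|_1\le\eta rm$. By \eqref{eq:offset}, there is then an offset $a$ for which the keys of $x$ and $y$ in run $(r,a)$ differ by at most $2\eta m$ in $\ell_1$. The leaders $x',y'$ of their groups in this run are within $2r$ of $x,y$. So they are distinct, and they were paired in Phase~II. By \eqref{eq:expand},
\[
\|\Pi(x-y)\|\ge\frac{\sqrt m}{15}(t-4r)-112\kappa r\sqrt m\ge\frac{\sqrt m\,t}{20}.
\]
This proves Theorem~\ref{thm:jl}.

\section{Clustering in Low Dimension}\label{sec:low}

We derive two algorithms from Theorem~\ref{thm:part}. The first runs in time near-linear in $n$ but uses too many centers. The second is slower and uses at most $k$.

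\subsection{Reducing the Number of Points}

\begin{lemma}\label{lem:sparse}
Let $z=2$ and let $X$ be an integral configuration. In $\tO(nd^4)$ time we can compute an $\tO(k(nd)^\rho)$-valued configuration $Y$, whose values are values of $X$, such that $\|X-Y\|_2\le6\kappa\opt_k(X)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:part} for all powers of two $R$ from one below $1/\kappa$ to one above $2\sqrt d\Delta$. Let $\Lambda$ be the bound on the size of a list. We work in iterations, starting from $U_1:=V$.

In iteration $t$, write $W_t:=w(U_t)$. A radius \emph{succeeds} if, in one of its partitions, the $k\Lambda$ groups with the most weight from $U_t$ contain at least half of $W_t$. Take the smallest successful radius $R_t$. Move the points of $U_t$ in those groups to their leaders, and let $U_{t+1}$ be the rest.

Let $S^\star$ be an optimal set of centers. If at least $3/4$ of the weight of $U_t$ is within distance $R$ of $S^\star$, then $R$ succeeds. Indeed, by (c), for some $j$ the lists $L_j(c)$ with $c\in S^\star$ contain at least $9/16$ of the weight. In particular the largest radius always succeeds. Since $W_{t+1}\le W_t/2$, there are $\tO(1)$ iterations. This gives the bounds on the time and on the number of values.

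Iteration $t$ costs at most $\kappa^2R_t^2W_t$, and it costs nothing if $R_t$ is the smallest radius. In every other iteration $R_t/2$ failed, so more than $W_t/4$ of the weight is farther than $R_t/2$ from $S^\star$. Lay out the weight of $V$ along $[0,w(V)]$ in decreasing order of distance to $S^\star$. The intervals $(W_t/8,W_t/4]$ are disjoint. Summing over these other iterations therefore gives $\opt_k(X)^2\ge\sum_t(R_t/2)^2W_t/8$. The total cost is at most $32\kappa^2\opt_k(X)^2$.
\end{proof}

\subsection{Choosing $k$ Centers}

\begin{lemma}\label{lem:solve}
Let $z\in\{1,2\}$. Given $N$ distinct weighted points in $\Z^d$, we can compute a $\poly(\kappa)$-approximate clustering, with at most $k$ of these points as centers, in $\tO(N^{1+\rho}d^4)$ time.
\end{lemma}

\head{The Tree.}
Assume $N>k$. Put $R_i:=\kappa^{4(i-1)}/3$ for $i=0,\dots,I$, where $I$ is the first index with $R_I\ge2\sqrt d\Delta$. For each level $i$, we use Theorem~\ref{thm:part} as follows.

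With radius $R_i$, we compute $\omega_i(x):=\frac2D\sum_j\sum_{G\in L_j(x)}w(G)$ for every point $x$. By (b) and (c),
\[
w(\Ball(x,R_i))\le\omega_i(x)\le2\,w(\Ball(x,\kappa R_i)).
\]

With radius $\kappa^3R_i$, we scan the points in decreasing order of $\omega_i$. We add $x$ to a set $N_i$ unless a group in its lists already contains a point of $N_i$. Distinct points of $N_i$ are then more than $\kappa^3R_i$ apart. Moreover, every $x$ has a \emph{dominator} $y\in N_i$ with $\|x-y\|\le\kappa^4R_i$ and $\omega_i(y)\ge\omega_i(x)$. The set $N_0$ contains all points, and $N_I$ is a single point.

The \emph{nodes} are the pairs $(y,i)$ with $y\in N_i$, and $\val(y,i):=R_i^z\omega_i(y)$. The \emph{parent} of $(y,i)$ is the node $(y',i')$ with the least $i'>i$ such that $\|y-y'\|\le\kappa^2R_{i'}$. It is unique by the separation of $N_{i'}$. We find it from the lists for radius $\kappa^2R_{i'}$, whose groups contain at most one point of $N_{i'}$ each. We obtain a tree whose root is the node at level $I$.

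\begin{claim}\label{cl:tree}
Let $(y,i)$ and $(y',i')$ be nodes with $i<i'$. If the first is a descendant of the second, then $\|y-y'\|\le2\kappa^2R_{i'}$. Conversely, if $\|y-y'\|\le3\kappa R_{i'}$, then it is a descendant. The leaves are exactly the nodes at level $0$.
\end{claim}

\begin{proof}
The first statement is a geometric sum. For the second, let $(y'',i'')$ be the highest node below level $i'$ on the path from $(y,i)$ to the root. Then $\|y''-y'\|\le2\kappa^2R_{i'-1}+3\kappa R_{i'}\le\kappa^2R_{i'}$, so its parent is $(y',i')$. For the third, a node $(y',i')$ with $i'>0$ has the dominator of $y'$ at level $i'-1$ as a descendant.
\end{proof}

\head{The Algorithm.}
Let $f(u)$ be the largest total value of a path from the node $u$ down to a leaf. Link each inner node to a child with the largest $f$. This decomposes the tree into $N$ paths, each ending at a leaf, and the total value of a path is $f$ of its top node.

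\begin{graybox}
Choose the $k$ paths of largest total value. The set $S$ of centers consists of their leaves.
\end{graybox}

The path of the root is among those chosen. To assign a point $x$, take the first level $i$ at which a group in its lists for radius $R_i$ contains a center. This center is within $\kappa^5\dist(x,S)$ of $x$. Altogether we use $\tO(1)$ instances of Theorem~\ref{thm:part} and $\tO(N)$ queries, which gives the running time.

\head{Approximation Ratio.}
Let $S^\star$ be an optimal set of $k$ centers among the points. A center $c\in S^\star$ \emph{hits} $(y,i)$ if $\|c-y\|\le2\kappa R_i$. Each center hits the root, and it hits at most one node per level. By Claim~\ref{cl:tree}, the nodes that it hits lie on one path from the root.

For a point $x$, at most one node per level has $\|x-y\|\le\kappa R_i$. If this node is not hit, then $\dist(x,S^\star)>\kappa R_i$. Summing a geometric series for each $x$ gives
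\begin{equation}\label{eq:unhit}
\sum_{u\text{ not hit}}\val(u)\le4\kappa^{-z}\cost(S^\star)\le\cost(S^\star).
\end{equation}

For $c\in S^\star\setminus S$, let $i_c$ be the largest level with $2\kappa^4R_{i_c}<\dist(c,S)$. Then $\dist(c,S)\le2\kappa^8R_{i_c}$. Let $a_c$ be the node of the dominator of $c$ at level $i_c$, and put $b_c:=\val(a_c)\ge R_{i_c}^z\,w(\Ball(c,R_{i_c}))$. For $c\in S^\star\cap S$ put $b_c:=0$. A point $x$ served by $c\notin S$ has $\dist(x,S)\le3\kappa^8\max(\|x-c\|,R_{i_c})$. Therefore
\begin{equation}\label{eq:upper}
\cost(S)\le(3\kappa^8)^z\Big(\cost(S^\star)+\sum_{c\in S^\star}b_c\Big).
\end{equation}
By \eqref{eq:unhit} and \eqref{eq:upper}, the next claim completes the proof of Lemma~\ref{lem:solve}.

\begin{claim}
We have $\sum_{c\in S^\star}b_c\le\sum_{u\text{ not hit}}\val(u)$.
\end{claim}

\begin{proof}
Let $\theta$ be the smallest total value of a chosen path. For $c\in S^\star$, let $u_c$ be the lowest node that $c$ hits among the nodes of chosen paths. By Claim~\ref{cl:tree}, a level-$i$ node on a chosen path is within $2\kappa^2R_i$ of $S$. This has two consequences for $c\notin S$.

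First, $a_c$ is not on a chosen path, since otherwise $\dist(c,S)\le(\kappa^4+2\kappa^2)R_{i_c}$. Hence $b_c\le\theta$.

Second, the level $i$ of $u_c$ satisfies $\dist(c,S)\le(2\kappa+2\kappa^2)R_i$, so $i>i_c$. The points of $a_c$ and $u_c$ are then within $R_i+2\kappa R_i\le3\kappa R_i$ of each other. Hence $a_c$ is a proper descendant of $u_c$.

For a chosen path $P$, let $P^-$ be its part strictly below its lowest hit node $u_P$, or all of $P$ if no node of $P$ is hit. The sets $P^-$ are disjoint and contain no hit node. If $u_P$ exists, then $\val(P^-)\ge f(u)$ for every proper descendant $u$ of $u_P$. There are three cases.
\begin{itemize}
\item No node of $P$ is hit. Then $\val(P^-)\ge\theta$.
\item $u_P=u_c$ for some $c$. Then $\val(P^-)\ge b_c$, and we match $P$ with one such $c$.
\item Otherwise, let $c$ hit $u_P$. Then $u_c$ is a proper descendant of $u_P$ on another chosen path. The top of that path is also a proper descendant of $u_P$, so $\val(P^-)\ge\theta$.
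\end{itemize}
Different paths are matched with different centers. There are $k$ paths and $k$ centers, so we can match the remaining ones arbitrarily. Each of these further pairs has $\val(P^-)\ge\theta\ge b_c$. Summing over the matching proves the claim.
\end{proof}

\section{Our Deterministic Clustering Algorithm}\label{sec:main}

We now remove the polynomial dependence on $d$ and prove Theorem~\ref{thm:main}. Write $q:=\min(k,d)$.

\subsection{Shrinking the Dimension}\label{sec:shrink}

Suppose that we have a \emph{block rule}, which replaces any block of coordinates by at most $M=\tO(1)$ new coordinates. For a parameter $p\ge1$, put $b:=\lceil p^\rho\rceil$ and $s:=2bM$.

\begin{graybox}
$\textsc{Shrink}(p)$ performs $\lceil1/\rho\rceil$ \emph{rounds}. If the current dimension $d'$ is at most $s$, a round does nothing. Otherwise it cuts the coordinates into $\lceil d'/s\rceil$ blocks of size at most $s$ and applies the rule to each block.
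\end{graybox}

A nontrivial round divides the dimension by at least $b$. So $\textsc{Shrink}(p)$ reduces dimension $d$ to at most $\max(s,d/p)$.

Our first rule is \textsc{Embed}. It applies Theorem~\ref{thm:jl} to the distinct values of the block. We repeat each resulting matrix so that all of them have between $M/2$ and $M$ rows. Squared distances add up over the blocks. Hence a round with this rule multiplies all distances by $\sqrt M$, up to a factor $\poly(\kappa)$. The coordinates remain integers of polynomial size.

\begin{lemma}\label{lem:solve2}
Lemma~\ref{lem:solve} holds with running time $\tO(N^{1+O(\rho)}d)$ and ratio $\kappa^{O(1/\rho)}$.
\end{lemma}

\begin{proof}
Run $\textsc{Shrink}(N)$ with the rule \textsc{Embed}. Here $s=\tO(N^\rho)$, and a round takes $\tO(N^{1+\rho}s^5d)$ time. If the dimension is still above $s$, then it is at most $d/N$. In that case apply Theorem~\ref{thm:eio} with $\gamma=1/2$ to all pairwise differences, in $\tO(Nd)$ time. Then scale the image by ten times its dimension and round it to integers, which distorts distances by a constant factor.

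We now have dimension $O(s)$, and distortion $\kappa^{O(1/\rho)}$ up to scaling. Apply Lemma~\ref{lem:solve}. Its centers are among the points, so the clustering transfers back with the stated ratio.
\end{proof}

\subsection{Reducing the Number of Points in Any Dimension}

\begin{lemma}\label{lem:sparse2}
Let $z=2$ and let $X$ be an integral configuration. In time $\tO(ndq^{O(\rho)}+kn^{O(\rho)}d)$ we can compute an $\tO(kn^{2\rho})$-valued configuration $Z$, whose values are values of $X$, such that $\|X-Z\|_2\le\kappa^{O(1/\rho)}\opt_k(X)$.
\end{lemma}

\head{The Algorithm.}
The block rule \textsc{Sparsify} replaces $X_J$ by the configuration $Y_J$ of Lemma~\ref{lem:sparse}, and then applies \textsc{Embed}. We proceed in three phases.

\head{Phase I:} Run $\textsc{Shrink}(q)$ with the rule \textsc{Sparsify}.

\head{Phase II:} This phase is needed only if the dimension is still above $s$. The dimension is then at most $d/q$, which forces $q=k$. If the current configuration is $k$-valued, let $\cP$ be its partition by value and skip to the output. Otherwise apply Theorem~\ref{thm:fd} with $\ell=2k$. Round the coordinates to multiples of $1/T$, where $T:=\lceil\sqrt{w(V)d}\rceil$, and multiply them by $T$. Then run $\textsc{Shrink}(q)$ again.

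\head{Phase III:} The dimension is now $O(s)$. Apply Lemma~\ref{lem:sparse}, and let $\cP$ be the partition of $V$ by the values of its output.

\head{Output:} On each part of $\cP$, let $Z$ be the original point of that part closest to the part's mean under $X$.

\head{Approximation Ratio.}
Let $\err(X,\cP):=\|X-E_\cP X\|_2$. Call $X'$ a \emph{proxy} for $X$ if, for every $\alpha\ge1$ and every partition $\cP$ with any number of parts,
\[
\err(X',\cP)\le\alpha\opt_k(X')\quad\Longrightarrow\quad\err(X,\cP)\le\poly(\kappa)\,\alpha\opt_k(X).
\]
There are two ways to obtain a proxy.
\begin{enumerate}
\item If $\|X-X'\|_2\le\poly(\kappa)\opt_k(X)$, then $X'$ is a proxy, because both $\err$ and $\opt_k$ change by at most $\|X-X'\|_2$.
\item If $X'$ preserves all distances of $X$ up to scaling and a factor $\poly(\kappa)$, then $X'$ is a proxy. This follows from the identity
\[
\err(X,\cP)^2=\sum_{A\in\cP}\frac1{2w(A)}\sum_{x,y\in A}w(x)w(y)\|X(x)-X(y)\|^2
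\]
and the fact that $\opt_k$ is the least error of a partition into at most $k$ parts.
\end{enumerate}

Consider a round applied to a configuration $X$, and let $Y$ be the concatenation of the $Y_J$. Then
\[
\|X-Y\|_2^2\le36\kappa^2\sum_J\opt_k(X_J)^2\le36\kappa^2\opt_k(X)^2 .
\]
So the first half of the round is a step of the first kind, and \textsc{Embed} is a step of the second kind. In Phase~II the projection and the rounding together form a step of the first kind. This uses Theorem~\ref{thm:fd}(b), and the fact that the rounding error is at most $1/2$ while the optimum is at least $1/2$.

There are $O(1/\rho)$ steps, so $\err(X,\cP)\le\kappa^{O(1/\rho)}\opt_k(X)$ for the original $X$. Finally, $\|X-Z\|_2\le\sqrt2\err(X,\cP)$ by the choice of the representatives.

\head{Running Time.}
Here $s=\tO(q^\rho)$ and $q\le n$. Lemma~\ref{lem:sparse} therefore leaves at most $\min(n,\tO(kn^{2\rho}))$ values, both in each block and in Phase~III. One block takes $\tO(ns^4+kn^{3\rho}s^6)$ time, and a round has at most $2d/s$ blocks. Theorem~\ref{thm:fd} is applied in dimension at most $d/k$, so it takes $O(nd)$ time. This proves Lemma~\ref{lem:sparse2}.

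\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $Z$ is $\tO(kn^{2\rho})$-valued and that its values are input points. Merge equal values, adding their weights, and apply Lemma~\ref{lem:solve2}. In $\tO(kn^{O(\rho)}d+nd)$ time we obtain a $k$-valued $Y$, whose values are input points, with
\begin{equation}\label{eq:finish}
\|X-Y\|_z\le\|X-Z\|_z+\kappa^{O(1/\rho)}\opt_k(Z)\le\kappa^{O(1/\rho)}\big(\opt_k(X)+\|X-Z\|_z\big).
\end{equation}

\head{$k$-Means.}
Apply \eqref{eq:finish} to the configuration $Z$ of Lemma~\ref{lem:sparse2}.

\head{$k$-Median.}
We improve a solution repeatedly, by reweighting in the manner of Weiszfeld's method. Write $\mathrm{OPT}$ for the optimal cost, and $o(x)$ for the distance from $X(x)$ to the optimal centers. Let $Y$ be a clustering of cost at most $\alpha\,\mathrm{OPT}$, with $\alpha\ge1$, whose centers are input points. Put $r(x):=\|X(x)-Y(x)\|$.

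On the set $V':=\{x:r(x)>0\}$ use the weights $w':=w/r$. Since $1\le r(x)\le2\sqrt d\Delta$ there, these weights have polynomial range. The optimal centers together with the centers of $Y$ form a $2k$-means solution for $(V',w')$, of cost at most
\[
\sum_{x\in V'}\frac{w(x)}{r(x)}\min(o(x),r(x))^2\le\sum_{x\in V'}w(x)o(x)\le\mathrm{OPT}.
\]
Let $Z$ on $V'$ be the output of Lemma~\ref{lem:sparse2} for the weights $w'$ and the parameter $2k$ (or $Z=X$ if $|V'|\le 2k$). Outside $V'$ put $Z:=Y$, which equals $X$ there. By Cauchy--Schwarz,
\[
\|X-Z\|_1\le\Big(\sum_{x\in V'}w'(x)\|X(x)-Z(x)\|^2\Big)^{1/2}\Big(\sum_{x\in V'}w(x)r(x)\Big)^{1/2}\le\kappa^{O(1/\rho)}\sqrt\alpha\;\mathrm{OPT}.
\]
So \eqref{eq:finish} gives a new clustering with ratio $C_1\sqrt\alpha$, where $C_1=\kappa^{O(1/\rho)}$. A single arbitrary center has ratio $\poly(nd\Delta)$. Starting from it, $O(\log\log(nd\Delta))$ iterations bring the ratio down to $2C_1^2$.

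\head{Choosing $\rho$.}
In both cases the total time is $\tO(ndq^{c\rho}+kn^{c\rho}d)$ for an absolute constant $c\ge1$. Take $\rho:=\eps/(2c)$. If $k\le n^{1-\eps/2}$, then $kn^{\eps/2}\le n$. Otherwise $kn^{\eps/2}\le k^{1/(1-\eps/2)}\le k^{1+\eps}$. This gives the claimed running time, and the ratio is $\kappa^{O(1/\rho)}=(1/\eps)^{O(1/\eps)}$.\qed

\section{Our Results for Deterministic Coresets}\label{sec:coreset}

In Sections~\ref{sec:reglow} and \ref{sec:reghigh}, configurations may have real coordinates, and the weights are normalized to a probability measure $\mu$. All its atoms are at least $1/(n\Delta)$. Define
\[
\|X\|_{(k)}:=\max_{|\cC|\le k}\|E_\cC X\|_2,\qquad\irr_k(X,\cP):=\|X-E_\cP X\|_{(k)},
\]
where $\cC$ ranges over partitions of $V$. The first quantity is a seminorm bounded by $\|X\|_2$. If the coordinates are cut into blocks $J$, then $\|X\|_{(k)}^2\le\sum_J\|X_J\|_{(k)}^2$. Our main task is the following regularity theorem.

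\begin{theorem}\label{thm:reg}
Fix $\gamma>0$. In time $\tO(ndq^{O(\rho)}+\poly(k)\,d)$ we can compute a partition $\cP$ with $\tO(\poly(k))$ parts such that $\irr_k(X,\cP)\le\gamma\|X\|_2$.
\end{theorem}

\subsection{Regularity in Low Dimension}\label{sec:reglow}

\begin{lemma}\label{lem:reglow}
Fix $\gamma\in(0,1)$. In $\tO(nd^4)$ time we can compute a partition $\cP$ with $\irr_k(X,\cP)\le\gamma\|X\|_2$. It has at most $(2k)^{\poly(1/\gamma)}\cdot O(\log(2n\Delta))$ parts, a bound that does not depend on $d$.
\end{lemma}

Put $\theta:=\gamma/10$ and $\tau:=\theta^4$. We first assume that $\|X(x)\|\le1$ for all $x$, and we aim for $\irr_k(X,\cP)\le4\theta$.

Index a balanced list as $(v_i)_{i\in\Z_D}$. Let $h_i(x):=0$ if $|\ip{v_i}{X(x)}|>1/\theta$. Otherwise let $h_i(x)$ be this inner product rounded toward zero to a multiple of $\theta$. Each $h_i$ takes at most $Q:=\lfloor2/\theta^2\rfloor+1$ values. By the fourth moment bound in \eqref{eq:signs},
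\begin{equation}\label{eq:quant}
\avg_i\big(\ip{v_i}{X(x)}-h_i(x)\big)^2\le\theta^2+\theta^2\avg_i\ip{v_i}{X(x)}^4\le4\theta^2 .
\end{equation}
We view the $h_i$ and all partitions as random variables under $\mu$. We write $\mathsf H$ for entropy in nats and $\vee$ for the common refinement. Let
\[
\Psi(\cP):=\avg_i\mathsf H(h_i\mid\cP)\in[0,\ln Q].
\]

\head{The Algorithm.}
Start with $\cP:=\{V\}$ and put $m:=\lceil\ln(2k)/\tau\rceil$. Make the following attempts until one of them finishes.

\begin{graybox}
Set $\cP_j:=\cP$ for all $j\in\Z_D$. For $t=1,\dots,m$:
\begin{itemize}
\item If $\Psi(\cP_j)\le\Psi(\cP)-\tau$ for some $j$, set $\cP:=\cP_j$ and begin a new attempt.
\item Otherwise choose $s_t\in\Z_D$ maximizing $\avg_j\mathsf H(h_{j+s_t}\mid\cP_j)$, and refine each $\cP_j$ by $h_{j+s_t}$.
\end{itemize}
If all $m$ steps finish, output $\cP$.
\end{graybox}

There are at most $\tau^{-1}\ln Q$ restarts, and each multiplies $|\cP|$ by at most $Q^m$. Hence $|\cP|\le(2k)^{\poly(1/\gamma)}$. A step computes $D^2$ conditional entropies, each in $\tO(n)$ time.

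\begin{claim}\label{cl:entropy}
The output satisfies $\Psi(\cP)-\Psi(\cP\vee\cC)\le2\tau$ for every partition $\cC$ with at most $k$ parts.
\end{claim}

\begin{proof}
Consider the last attempt. In each step, the average of the maximized quantity over $s_t$ is $\avg_j\Psi(\cP_j)$, which exceeds $\Psi(\cP)-\tau$. By the chain rule, the final partitions satisfy
\[
\avg_j\mathsf H(\cP_j\mid\cP)\ge m(\Psi(\cP)-\tau).
\]
On the other hand, $\mathsf H(\cP_j\mid\cP)\le\mathsf H(\cC)+\sum_t\mathsf H(h_{j+s_t}\mid\cP\vee\cC)$. For each $t$, the index $j+s_t$ ranges over $\Z_D$ as $j$ does. So the average of this bound is at most $\ln k+m\Psi(\cP\vee\cC)$. Compare the two bounds and use $\ln k\le m\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reglow}]
Since $|h_i|\le1/\theta$, Pinsker's inequality gives
\[
\|E_{\cP\vee\cC}h_i-E_\cP h_i\|_2^2\le2\theta^{-2}\big(\mathsf H(h_i\mid\cP)-\mathsf H(h_i\mid\cP\vee\cC)\big).
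\]
Also $E_\cC(h_i-E_\cP h_i)=E_\cC(E_{\cP\vee\cC}h_i-E_\cP h_i)$. By Claim~\ref{cl:entropy}, the configuration $h:=(h_i)_i/\sqrt D$ therefore has $\irr_k(h,\cP)\le\sqrt{4\tau}/\theta=2\theta$. The map $u\mapsto(\ip{v_i}u)_i/\sqrt D$ is a linear isometry. By \eqref{eq:quant}, the image of $X$ is within $2\theta$ of $h$. Hence $\irr_k(X,\cP)\le4\theta$.

For a general $X$, let one part consist of the points of norm at most $\gamma\|X\|_2/2$. All norms are at most $\sqrt{n\Delta}\,\|X\|_2$. So the other points fall into $O(\log(2n\Delta))$ classes $A$, with norms in $(t_A/2,t_A]$. Partition each class as above, after dividing by $t_A$ and conditioning $\mu$ on $A$. Refining $\cC$ by the classes can only increase $\|E_\cC(X-E_\cP X)\|_2$. Thus
\[
\irr_k(X,\cP)^2\le\tfrac14\gamma^2\|X\|_2^2+\sum_A\mu(A)(4\theta t_A)^2\le\big(\tfrac14\gamma^2+64\theta^2\big)\|X\|_2^2\le\gamma^2\|X\|_2^2 .\qedhere
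\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}\label{sec:reghigh}

Let $\gamma_0\in(0,1)$ be a small constant. Let $K=\tO(\poly(k))$, with $K\ge k$, bound the number of parts in Lemma~\ref{lem:reglow} for the parameters $k$ and $\gamma_0$.

We use a new block rule. Apply Lemma~\ref{lem:reglow} to $X_J$ with $K$ \emph{in place of} $k$, obtaining a partition $\cP_J$, and put $Y_J:=E_{\cP_J}X_J$. Then apply Theorem~\ref{thm:eio} to the sums and differences of the normalized nonzero values of $Y_J$. By polarization, this gives a linear map to $O(\log(2n))$ dimensions that changes each inner product $\ip y{y'}$ of values by at most $\gamma_0^2\|y\|\|y'\|$. The new block is the image of $Y_J$.

\begin{claim}\label{cl:round}
If a round turns $X$ into $X'$, then $\|X'\|_2\le(1+\gamma_0)\|X\|_2$. Moreover, every partition $\cP$ with at most $K$ parts satisfies $\irr_k(X,\cP)\le\irr_k(X',\cP)+4\gamma_0\|X\|_2$.
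\end{claim}

\begin{proof}
Let $Y$ be the concatenation of the $Y_J$. Then $\|Y\|_2\le\|X\|_2$. Summing over the blocks gives $\|X-Y\|_{(K)}\le\gamma_0\|X\|_2$. Since $k\le K$ and $|\cP|\le K$,
\[
\irr_k(X,\cP)\le\irr_k(Y,\cP)+\|X-Y\|_{(k)}+\|E_\cP(X-Y)\|_2\le\irr_k(Y,\cP)+2\gamma_0\|X\|_2 .
\]

Put $\nu(x):=\|Y(x)\|$. By Cauchy--Schwarz over the blocks,
\[
|\ip{X'(x)}{X'(y)}-\ip{Y(x)}{Y(y)}|\le\gamma_0^2\,\nu(x)\nu(y).
\]
Taking $x=y$ gives the bound on $\|X'\|_2$. Now view $A:=E_\cC-E_\cC E_\cP$ as a $V\times V$ matrix. Its entries are bounded in absolute value by those of $A^+:=E_\cC+E_\cC E_\cP$. Expanding the squared norms gives
\[
\|AY\|_2^2\le\|AX'\|_2^2+\gamma_0^2\|A^+\nu\|_2^2\le\|AX'\|_2^2+4\gamma_0^2\|X\|_2^2 .
\]
Maximizing over $\cC$ yields $\irr_k(Y,\cP)\le\irr_k(X',\cP)+2\gamma_0\|X\|_2$.
\end{proof}

The algorithm follows the phases of Lemma~\ref{lem:sparse2}. Run $\textsc{Shrink}(q)$ with the new rule. If the dimension is still above $s$, apply Theorem~\ref{thm:fd} with $\ell=\lceil k/\gamma_0^2\rceil$ and run $\textsc{Shrink}(q)$ again. The dimension is now $O(s)$. Output the partition of Lemma~\ref{lem:reglow} for the parameters $k$ and $\gamma_0$. It has at most $K$ parts, so Claim~\ref{cl:round} applies to it in every round.

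It remains to account for the projection $Y$ of the current configuration $X$ in Theorem~\ref{thm:fd}. The operator $A=E_\cC(\mathrm{Id}-E_\cP)$ has rank at most $k$ and norm at most $1$ on $L_2(\mu)$. By Theorem~\ref{thm:fd}(a), the matrix with rows $\sqrt{\mu(x)}(X(x)-Y(x))$ has operator norm at most $\|X\|_2/\sqrt\ell$. Hence $\|A(X-Y)\|_2\le\sqrt{k/\ell}\,\|X\|_2\le\gamma_0\|X\|_2$. The projection also does not increase $\|X\|_2$.

Altogether, the original configuration satisfies
\[
\irr_k(X,\cP)\le\big(8\lceil1/\rho\rceil+2\big)\,\gamma_0\,(1+\gamma_0)^{2\lceil1/\rho\rceil}\,\|X\|_2 .
\]
This is at most $\gamma\|X\|_2$ for a small enough $\gamma_0$. A block takes $\tO(ns^4+\poly(K)s)$ time, and the projection takes $O(nd)$ time when $k\le n$. The time bound follows.\qed

\subsection{From Regularity to Coresets}

\begin{proof}[Proof of Theorem~\ref{thm:coreset}]
Use Theorem~\ref{thm:main} to find a $k$-valued $Y$, whose values are input points, with $\|X-Y\|_z\le\alpha\opt_k(X)$ for a constant $\alpha\ge1$. Fix $\gamma>0$ with $(\gamma+6\sqrt\gamma)\alpha\le\eps/3$.

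The points that coincide with their center contribute one weighted point per center. Group the others into \emph{rings}. A ring consists of the points assigned to one center $a$ whose distance to $a$ lies in $[R,(1+\gamma)R)$, where $R$ is a power of $1+\gamma$. There are $\tO(k)$ rings. In a ring, let $U(x)$ be the unit vector in the direction of $X(x)-a$, and move $x$ to $a+RU(x)$. This moves $x$ by at most $\gamma R$.

\head{Replacing a Ring.}
Put $T:=\lceil2k/\gamma^2\rceil$ and $d_0:=\lceil2\gamma^{-4}\ln T\rceil$. If $d<d_0$, round $U(x)$ to the grid of side $\gamma/\sqrt d$ and merge equal points. This moves each point by at most another $\gamma R$. By a volume bound it leaves $O(1/\gamma)^{d_0}=O(\poly(k))$ points.

Now let $d\ge d_0$. Greedily choose unit vectors $g_1,\dots,g_T\in\{\pm1\}^{d_0}/\sqrt{d_0}\subseteq\R^d$ with pairwise inner products at most $\gamma^2$. By Hoeffding's inequality, each chosen vector excludes at most a $1/T$ fraction of the candidates. So the choice succeeds, in $O(\poly(k))$ time. The mean of any $t$ of these vectors has squared norm at most $1/t+\gamma^2$. Hence, under the uniform measure on $\{1,\dots,T\}$, we have $\|g\|_{(2k)}^2\le2k/T+\gamma^2\le2\gamma^2$.

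By Theorem~\ref{thm:reg}, compute a partition $\cP$ of the ring with $\irr_{2k}(U,\cP)\le\gamma$. Take a part $A$, and let $y$ be the mean of $U$ on $A$, so that $\|y\|\le1$. For each $i\le T$ choose $\lambda_i\in[0,2]$ such that $y+\lambda_ig_i$ is a unit vector. Replace $A$ by the $T$ points $a+R(y+\lambda_ig_i)$, each of weight $w(A)/T$.

With $\rho$ a small multiple of $\delta$, the total size and time are as claimed.

\head{Accuracy.}
Fix a set $S$ of at most $k$ centers and a ring with $d\ge d_0$. For $c\in S\setminus\{a\}$, let $\hat c$ be the unit vector in the direction of $c-a$. Every configuration $F$ satisfies
\begin{equation}\label{eq:max}
\mathbb E\max_c|\ip F{\hat c}|\le\|F\|_{(2k)} .
\end{equation}
To see this, partition the points by the maximizing $c$ and the sign of the inner product. On each part, the mean of the left side is at most the norm of the mean of $F$.

Draw $x$ from the ring in proportion to its weight, and draw $i$ uniformly. Let $u:=U(x)$, and let $u':=y+\lambda_ig_i$ be the $i$-th unit vector of the part of $x$. Then $p:=a+Ru$ and $p':=a+Ru'$ are distributed as the moved ring and its replacement. Put $\xi:=\max_c|\ip{u-u'}{\hat c}|\le2$. Applying \eqref{eq:max} to $U-E_\cP U$ and to $g$ gives
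\[
\mathbb E\,\xi\le\gamma+2\sqrt2\,\gamma\le4\gamma .
\]

Since $\|u\|=\|u'\|$, every $c\in S$ satisfies $\big|\|p-c\|^2-\|p'-c\|^2\big|\le2R\|c-a\|\xi$. If $\|c-a\|\le2R$, the two distances therefore differ by at most $2R\sqrt\xi$. If $\|c-a\|>2R$, their sum is at least $\|c-a\|$, so they differ by at most $2R\xi\le3R\sqrt\xi$. By Jensen's inequality,
\[
\big(\mathbb E\,|\dist(p,S)-\dist(p',S)|^z\big)^{1/z}\le3R\sqrt{\mathbb E\,\xi}\le6\sqrt\gamma\,R .
\]

In every ring, $R$ is at most the distance from each point to its center in $Y$. So in both cases, Minkowski's inequality over all rings shows that $\cost(S)^{1/z}$ changes by at most
\[
(\gamma+6\sqrt\gamma)\|X-Y\|_z\le\tfrac\eps3\opt_k(X)\le\tfrac\eps3\cost(S)^{1/z}.
\]
Hence the cost of $S$ is preserved up to a factor $1\pm\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
We may assume $\opt_k(X)\ge1/2$. Compute a coreset with accuracy a small multiple of $\eps/\alpha$, and write it in an orthonormal basis of its span. This takes $\tO(\poly(k)\,d)$ additional time. It does not change the optimum, because projecting the centers onto the span never increases the cost. Rounding the coordinates and weights to $O(\log(nd\Delta))$ bits changes every cost by a negligible relative amount. The instance now has size $\tO(\poly(k))$. Run the given algorithm on it and map its centers back to $\R^d$.
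\end{proof}

\begin{thebibliography}{CFJKVY22}
\small
\bibitem[ABI86]{ABI86} N.~Alon, L.~Babai and A.~Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J.~Algorithms}, 1986.
\bibitem[ACW20]{ACW20} J.~Alman, T.~M.~Chan and R.~Williams. Faster deterministic and Las Vegas algorithms for offline approximate nearest neighbors in high dimensions. \emph{SODA}, 2020.
\bibitem[AR15]{AR15} A.~Andoni and I.~Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. \emph{STOC}, 2015.
\bibitem[BF16]{BF16} A.~Barger and D.~Feldman. $k$-means for streaming and distributed big sparse data. \emph{SDM}, 2016. arXiv:1511.08990.
\bibitem[BRS11]{BRS11} B.~Barak, P.~Raghavendra and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. \emph{FOCS}, 2011.
\bibitem[CF25]{CF25} M.~Costa and E.~Farokhnejad. Deterministic $k$-median clustering in near-optimal time. arXiv:2504.15115, 2025.
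\bibitem[CFJKVY22]{CFJKVY22} A.~Czumaj, A.~Filtser, S.~H.-C.~Jiang, R.~Krauthgamer, P.~Vesel\'y and M.~Yang. Streaming facility location in high dimension via geometric hashing. arXiv:2204.02095, 2022.
\bibitem[Che09]{Che09} K.~Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. \emph{SIAM J.~Comput.}, 2009.
\bibitem[CSS23]{CSS23} V.~Cohen-Addad, D.~Saulpic and C.~Schwiegelshohn. Deterministic clustering in high dimensional spaces: sketches and approximation. \emph{FOCS}, 2023. arXiv:2310.04076.
\bibitem[DIIM04]{DIIM04} M.~Datar, N.~Immorlica, P.~Indyk and V.~Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. \emph{SoCG}, 2004.
\bibitem[DS24]{DS24} M.~Dupr\'e la Tour and D.~Saulpic. Almost-linear time approximation algorithm to Euclidean $k$-median and $k$-means. arXiv:2407.11217, 2024.
\bibitem[DSS24]{DSS24} A.~Draganov, D.~Saulpic and C.~Schwiegelshohn. Settling time vs.\ accuracy tradeoffs for clustering big data. arXiv:2404.01936, 2024.
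\bibitem[EIO02]{EIO02} L.~Engebretsen, P.~Indyk and R.~O'Donnell. Derandomized dimensionality reduction with applications. \emph{SODA}, 2002.
\bibitem[FK99]{FK99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 1999.
\bibitem[FNRS26]{FNRS26} S.~Forster, Y.~Nazari, R.~Rao K.~N.\ and A.~Skarlatos. Faster randomized and deterministic $k$-clustering on graphs. arXiv:2607.07615, 2026.
\bibitem[GLPW16]{GLPW16} M.~Ghashami, E.~Liberty, J.~M.~Phillips and D.~P.~Woodruff. Frequent Directions: simple and deterministic matrix sketching. \emph{SIAM J.~Comput.}, 2016. arXiv:1501.01711.
\bibitem[GMMO00]{GMMO00} S.~Guha, N.~Mishra, R.~Motwani and L.~O'Callaghan. Clustering data streams. \emph{FOCS}, 2000.
\bibitem[HIS13]{HIS13} S.~Har-Peled, P.~Indyk and A.~Sidiropoulos. Euclidean spanners in high dimensions. \emph{SODA}, 2013.
\bibitem[HM04]{HM04} S.~Har-Peled and S.~Mazumdar. On coresets for $k$-means and $k$-median clustering. \emph{STOC}, 2004.
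\bibitem[Ind00]{Ind00} P.~Indyk. Dimensionality reduction techniques for proximity problems. \emph{SODA}, 2000.
\bibitem[JJLL25]{JJLL25} S.~H.-C.~Jiang, Y.~Jin, J.~Lou and P.~Lu. Local search for clustering in almost-linear time. arXiv:2504.03513, 2025.
\bibitem[JLNRS05]{JLNRS05} L.~Jia, G.~Lin, G.~Noubir, R.~Rajaraman and R.~Sundaram. Universal approximations for TSP, Steiner tree, and set cover. \emph{STOC}, 2005.
\bibitem[KPP26]{KPP26} R.~Krauthgamer, A.~Petruschka and N.~Petruschka. Fast metric decompositions in high dimension. arXiv:2608.22488, 2026.
\bibitem[MP00]{MP00} R.~R.~Mettu and C.~G.~Plaxton. The online median problem. \emph{FOCS}, 2000.
\bibitem[MP02]{MP02} R.~R.~Mettu and C.~G.~Plaxton. Optimal time bounds for approximate clustering. \emph{UAI}, 2002.
\bibitem[Pan06]{Pan06} R.~Panigrahy. Entropy based nearest neighbor search in high dimensions. \emph{SODA}, 2006.
\bibitem[RT12]{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
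\bibitem[SW18]{SW18} C.~Sohler and D.~P.~Woodruff. Strong coresets for $k$-median and subspace approximation: goodbye dimension. \emph{FOCS}, 2018.
\end{thebibliography}

\end{document}
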